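\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[left=2cm,right=2cm,bottom=3cm,top=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{claim}{Claim}[thm]
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}_2}
\newcommand{\hE}{\widehat{E}}
\newcommand{\hL}{\widehat{L}}
\newcommand{\varep}{\varepsilon}
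\DeclareMathOperator{\Age}{Age}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Ultrahomogeneity and Fra\"iss\'e properties of subspaces of $L_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the separable approximately ultrahomogeneous Banach spaces which embed isometrically into some $L_p$, $1\le p<\infty$. They are the Hilbert spaces and the spaces $L_r[0,1]$ where $r$ is not an even integer. The same list results if the isometry group is only assumed to act almost transitively on unit vectors and on orthonormal pairs. It follows that approximate ultrahomogeneity, the weak Fra\"iss\'e property and the Fra\"iss\'e property coincide for subspaces of $L_p$. It also follows that the multidimensional Mazur rotation problem has a positive answer in this class: every separable ultrahomogeneous subspace of $L_p$ is a Hilbert space. The main tool is an exact form of Dvoretzky's theorem. In an almost transitive subspace of $L_p$, every almost Euclidean subspace of a given finite dimension is close to a Euclidean one.
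\end{abstract}

\maketitle

\section{Introduction}

A Banach space is \emph{transitive} if its group of surjective linear isometries acts transitively on its unit sphere, and \emph{almost transitive} if the orbits of this action are dense. The rotation problem of Mazur \cite{Banach} asks whether a separable transitive Banach space must be a Hilbert space. Neither hypothesis can be weakened in the obvious way. For $p\neq2$ the space $L_p[0,1]$ is separable and almost transitive, and its ultrapowers are transitive. Almost transitive spaces are in fact abundant, since Lusky \cite{Lusky79} showed that every separable Banach space is $1$-complemented in a separable almost transitive one. Obstructions to almost transitive renormings were found by Ferenczi and Rosendal \cite{FR} and by Dilworth and Randrianantoanina \cite{DR}. The history of the problem is surveyed in \cite{CFR}.

Hilbert spaces have a much stronger property than transitivity. They are \emph{ultrahomogeneous}, meaning that every isometry between finite-dimensional subspaces extends to a surjective isometry. If such partial isometries can only be approximated by surjective ones, the space is called \emph{approximately ultrahomogeneous}. The Gurarij space $\GG$ has this property. Using the equimeasurability theorem of Plotkin \cite{Plotkin} and Rudin \cite{Rudin}, Lusky \cite{Lusky78} proved that $L_p[0,1]$ has it for $p\neq4,6,8,\dots$, while it fails for the remaining exponents (see also \cite{Ran}). Ferenczi, L\'opez-Abad, Mbombo and Todorcevic \cite{FLMT} showed that these examples satisfy a uniform version of the property, which they called the \emph{Fra\"iss\'e} property, and they related it to Ramsey theory and extreme amenability. Kawach and L\'opez-Abad \cite{KL} extended this theory to Fr\'echet spaces, and showed how to build Fra\"iss\'e Fr\'echet spaces out of Fra\"iss\'e Banach spaces.

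Two questions have guided much of this work. The first, raised in \cite{FLMT}, is the \emph{multidimensional Mazur problem}: is every separable ultrahomogeneous Banach space a Hilbert space? The second is whether $\GG$ and the spaces $L_p[0,1]$, $p\neq4,6,8,\dots$, are the only separable infinite-dimensional Fra\"iss\'e spaces or, more ambitiously, the only approximately ultrahomogeneous ones. The closest earlier work on the stronger conjecture is that of Ferenczi and L\'opez-Abad \cite{FL}. They study it by means of envelopes of subspaces, and they obtain a characterization of the $L_p$ spaces among reflexive rearrangement invariant spaces. Related homogeneity properties are considered in \cite{CdRD, dRF, FRV}. It is also not known in general whether the Fra\"iss\'e property follows from its weak form \cite{dRF}.

In this paper we answer these questions for all Banach spaces, real or complex, which embed isometrically into some $L_p$ with $1\le p<\infty$. Our main result, Theorem \ref{main}, says that \emph{a separable infinite-dimensional subspace of $L_p$ is approximately ultrahomogeneous if and only if it is isometric to $\ell_2$ or to $L_r[0,1]$ for some $r$ which is not an even integer}. In particular every such space is Fra\"iss\'e, and \emph{every separable ultrahomogeneous subspace of $L_p$ is a Hilbert space}. We assume no lattice structure, no complementation and no uniformity. Moreover, homogeneity is needed only for two subspaces, the line and the Euclidean plane. The line alone does not suffice, because of spaces such as $L_p(\ell_2)$.

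The difficulty is that approximate ultrahomogeneity concerns only \emph{exactly} isometric subspaces. Dvoretzky's theorem and its relatives produce many almost isometric pairs of subspaces, but the hypothesis says nothing about those. A priori an almost transitive space could have so few isometries between its subspaces that it is approximately ultrahomogeneous for trivial reasons. We show that this cannot happen inside $L_p$, where almost transitivity by itself forces exact coincidences. More precisely, every almost isometric embedding of $\ell_2^n$ is close to an isometric one (Theorem \ref{dvoretzky}). The proof alternates a smoothing step with a correction step, an idea which goes back to Nash \cite{Nash}. The smoothing must be carried out without leaving the subspace. We achieve this by cutting vectors into many almost disjoint pieces and giving the pieces independent Gaussian coefficients.

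The paper has four further sections. In Section 2 we use fixed point arguments to reduce the problem to subspaces which contain almost disjoint sequences. Section 3 contains the smoothing procedure and the exact Dvoretzky theorem. In Section 4 we show that homogeneity for Euclidean planes makes the subspace closed under a functional calculus, and we deduce the classification. In Section 5 we describe what remains open.

\section{Almost transitive subspaces of $L_p$}

The scalar field $\F$ is $\R$ or $\mathbb C$, subspaces are closed, and $1\le p<\infty$. We write $S_E$ for the unit sphere of $E$ and $\Iso(E)$ for its group of surjective linear isometries. The class of finite-dimensional spaces which embed isometrically into $E$ is denoted by $\Age(E)$. For $\delta\ge0$, let $\Emb_\delta(X,E)$ be the set of linear maps $T:X\to E$ such that $(1+\delta)^{-1}\|x\|\le\|Tx\|\le(1+\delta)\|x\|$ for all $x$, and put $\Emb(X,E)=\Emb_0(X,E)$. The following notions are taken from \cite{FLMT}.

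\begin{defi}
Let $E$ be a Banach space and let $\K$ be a class of finite-dimensional normed spaces.
\begin{enumerate}[(a)]
\item $E$ is \emph{approximately $\K$-homogeneous} if for all $X\in\K$, $T,T'\in\Emb(X,E)$ and $\varep>0$ there is $g\in\Iso(E)$ with $\|gT-T'\|\le\varep$. It is \emph{$\K$-homogeneous} if one can always arrange that $gT=T'$. When $\K=\Age(E)$ we say that $E$ is \emph{(approximately) ultrahomogeneous}.
\item $E$ is \emph{weak Fra\"iss\'e} if for all $X\in\Age(E)$ and $\varep>0$ there is $\delta>0$ such that for all $T,T'\in\Emb_\delta(X,E)$ there is $g\in\Iso(E)$ with $\|gT-T'\|\le\varep$. It is \emph{Fra\"iss\'e} if $\delta$ can be chosen to depend only on $\varep$ and $\dim X$.
\end{enumerate}
\end{defi}

Put $\HH=\{\ell_2^1,\ell_2^2\}$. Thus $E$ is approximately $\HH$-homogeneous exactly when it is almost transitive and any two isometric embeddings of $\ell_2^2$ into $E$ are approximately conjugate. The second condition is vacuous if there are no such embeddings. Note that in an almost transitive space, every continuous $\Iso(E)$-invariant seminorm is a multiple of the norm.

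\begin{defi}
A subspace $E\subseteq L_p(\Omega,\Sigma,\mu)$ is in \emph{standard position} if $\mu$ is a probability measure, $E$ contains the constant function $1$, and $E$ generates $\Sigma$ up to null sets. Such a subspace is \emph{strongly embedded} if
$$\inf_{y\in S_E}\int\min\{|y|,1\}\,d\mu>0.$$
\end{defi}

Every non-zero separable subspace $E$ of an $L_p$ space is isometric to one in standard position. Indeed, let $(f_k)$ be dense in $S_E$ and let the $t_k$ be independent and uniformly distributed on $[0,2^{-k}]$. By Fubini's theorem, the support of $f=\sum_kt_kf_k$ is almost surely the union of the supports of the $f_k$. Normalize such an $f$, divide all elements of $E$ by it, replace $\mu$ by $|f|^p\mu$, and pass to the generated $\sigma$-algebra.

We will use the following four classical results.

\begin{enumerate}[(A)]
\item (Lamperti \cite{Lamperti}.) If $p\ne2$, then $f,f'\in L_p$ are disjointly supported if and only if
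$$\|f+f'\|^p+\|f-f'\|^p=2\|f\|^p+2\|f'\|^p.$$
\item (Plotkin \cite{Plotkin}, Rudin \cite{Rudin}, Hardin \cite{Hardin}.) Suppose that $p$ is not an even integer, that $E\subseteq L_p(\mu)$ is in standard position, and that $g\in\Iso(E)$. Then $h=g(1)$ is non-zero almost everywhere, and $gf=h\cdot\Phi f$ for all $f\in E$. Here $\Phi$ is the map on measurable functions induced by a regular set isomorphism, so that it commutes with Borel operations, and $\int|h|^p\,\Phi u\,d\mu=\int u\,d\mu$ for every measurable $u\ge0$.
\item (Rosenthal \cite{Rosenthal}; see also \cite[Chapter 7]{AK}.) If $p<2$ and $E\subseteq L_p(\mu)$ is strongly embedded, then there are $s\in(p,2]$, $C<\infty$ and a strictly positive $\varphi\in L_1(\mu)$ such that
$$\int|f|^s\varphi^{1-s/p}\,d\mu\le C\|f\|^s\quad\text{for all }f\in E.$$
(The complex case follows from the real one by regarding $E$ as a space of real functions on two copies of $\Omega$.)
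\item (See \cite{Heinrich} and \cite[Theorem 1.b.2]{LT}.) If $p_k\to p$, then an ultraproduct of the spaces $L_{p_k}(\mu_k)$ along a non-principal ultrafilter, with the coordinatewise lattice operations, is lattice isometric to some $L_p(\widehat\mu)$.
\end{enumerate}

The next two lemmas dispose of strongly embedded subspaces. Both produce an invariant norm as a fixed point, which is a familiar device in this subject (compare \cite{FR}).

\begin{lem}\label{large}
Let $p>2$ and let $E\subseteq L_p(\mu)$ be almost transitive, in standard position and strongly embedded. Then $E$ is isometric to a Hilbert space.
\end{lem}

\begin{proof}
Let $Q$ be the real Banach space of bounded Hermitian quadratic forms on $E$. For $y\in S_E$ define $q_y\in Q$ by $q_y(f)=\int|y|^{p-2}|f|^2\,d\mu$. The number $q_y(f)$ is a fixed positive multiple of the second derivative (if $\F=\R$) or of the Laplacian (if $\F=\mathbb C$) of $t\mapsto\|y+tf\|^p$ at $0$. Hence $q_{gy}(gf)=q_y(f)$ for all $g\in\Iso(E)$. The closed convex hull $D$ of $\{q_y:y\in S_E\}$ is therefore invariant under the linear isometries $q\mapsto q\circ g$ of $Q$.

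By H\"older's inequality, sending $w$ to the form $f\mapsto\int w|f|^2\,d\mu$ defines a bounded operator from the real reflexive space $L_{p/(p-2)}(\mu)$ into $Q$. The image of the unit ball contains $D$, so $D$ is weakly compact. By the Ryll-Nardzewski theorem \cite{RN}, a group of affine isometries of a non-empty weakly compact convex set has a fixed point. So some $q\in D$ is $\Iso(E)$-invariant. Since $E$ is strongly embedded, $\inf_yq_y(1)=\inf_y\int|y|^{p-2}\,d\mu>0$, and hence $q(1)>0$. By almost transitivity, $q(f)=q(1)\|f\|^2$ for all $f\in E$.
\end{proof}

\begin{lem}\label{small}
Let $p<2$ and let $E\subseteq L_p(\mu)$ be almost transitive, in standard position and strongly embedded. Then $E$ embeds isometrically into an $L_s$ space for some $s\in(p,2]$.
\end{lem}

\begin{proof}
Take $s$, $C$ and $\varphi$ as in (C), and put $\alpha=p/(s-p)$. Let $W$ be the set of measurable $\psi\ge0$ such that $\int|f|^s\psi\,d\mu\le\|f\|^s$ for all $f\in E$, and let
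$$I(\psi)=\int\psi^{-\alpha}\,d\mu.$$
The set $W$ is convex. It is bounded in $L_1(\mu)$ because $1\in E$, and it is closed under almost everywhere limits by Fatou's lemma. It contains $C^{-1}\varphi^{1-s/p}$, at which $I$ is finite.

By the theorem of Koml\'os \cite{Komlos}, every bounded sequence in $L_1(\mu)$ has a subsequence whose Ces\`aro means converge almost everywhere. Apply this to a minimizing sequence for $I$ in $W$. By convexity and Fatou's lemma, the limit $\psi$ minimizes $I$ on $W$. We have $\psi>0$ almost everywhere, and $\psi$ is the only minimizer since $t\mapsto t^{-\alpha}$ is strictly convex.

Now let $g\in\Iso(E)$, take $h$ and $\Phi$ as in (B), and put $\psi'=|h|^{p-s}\Phi\psi$. For $f\in E$ we have
\begin{equation}\label{invariance}
\int|gf|^s\psi'\,d\mu=\int|h|^p\,\Phi(|f|^s\psi)\,d\mu=\int|f|^s\psi\,d\mu.
\end{equation}
Since $g$ is a surjective isometry, this shows that $\psi'\in W$. Also $I(\psi')=\int|h|^p\,\Phi(\psi^{-\alpha})\,d\mu=I(\psi)$, so $\psi'=\psi$. By \eqref{invariance}, the non-zero continuous seminorm $f\mapsto(\int|f|^s\psi\,d\mu)^{1/s}$ is invariant. Hence it is a positive multiple of the norm of $E$.
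\end{proof}

\begin{prop}\label{reduction}
Let $E$ be a separable almost transitive subspace of an $L_p$ space, and suppose that $E$ is not isometric to a Hilbert space. Then for some $r\neq2$, the space $E$ is isometric to a subspace of some $L_r(\mu)$ which is in standard position and is not strongly embedded. Moreover, $r=p$ if $p>2$, and $p\le r<2$ if $p<2$.
\end{prop}

\begin{proof}
Clearly $p\neq2$. If $p>2$, put $E$ in standard position and apply Lemma \ref{large}. Suppose $p<2$. By (D), there is a largest $r\in[p,2]$ such that $E$ embeds isometrically into an $L_r$ space, and $r<2$ by hypothesis. Put $E$ in standard position in such a space. If it were strongly embedded, Lemma \ref{small} would contradict the maximality of $r$.
\end{proof}

\section{Euclidean subspaces}

In view of Proposition \ref{reduction}, we work throughout this section under the following assumption.
\begin{enumerate}
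\item[$(\ast)$] $p\ne2$, and $E\subseteq L_p(\mu)$ is separable, almost transitive, in standard position, and not strongly embedded.
\end{enumerate}

It is convenient to replace almost disjoint vectors by disjoint ones. So fix a non-principal ultrafilter $\U$ on the positive integers, and let $\hE\subseteq\hL$ be the corresponding ultrapowers of $E\subseteq L_p(\mu)$. By (D) we can identify $\hL$ with some $L_p(\widehat\mu)$. We write $[f_k]$ for the class of a bounded sequence $(f_k)$, and we identify $L_p(\mu)$ with the classes of constant sequences. Note that $\dist(f,\hE)=\dist(f,E)$ for $f\in L_p(\mu)$. Every sequence $(g_k)$ in $\Iso(E)$ defines an element $[g_k]$ of $\Iso(\hE)$.

\begin{lem}\label{split}
Let $m\ge1$.
\begin{enumerate}[(a)]
\item For every $f\in\hL$ there are $m$ pairwise disjoint unit vectors in $\hE$, all disjoint from $f$.
\item Every element of $\Iso(\hE)$ maps disjoint vectors to disjoint vectors.
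\item Every $f\in\hE$ is a sum of $m$ pairwise disjoint elements of $\hE$ of equal norm.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By induction it is enough to treat $m=1$. Write $f=[f_k]$. Since $E$ is not strongly embedded, some sequence in $S_E$ tends to $0$ in measure. By dominated convergence we can therefore choose $y_k\in S_E$ with $\|\min\{|y_k|,|f_k|\}\|\le1/k$. Then $[y_k]$ is disjoint from $f$.

(b) This follows from (A).

(c) We may assume that $\|f\|=1$. Take disjoint unit vectors $e_1,\dots,e_m\in\hE$ and put $e=m^{-1/p}\sum_ie_i$. Write $e=[y_k]$ and $f=[f_k]$ with $y_k,f_k\in S_E$, and choose $g_k\in\Iso(E)$ with $\|g_ky_k-f_k\|\le1/k$. For $g=[g_k]$ we get $f=ge=\sum_im^{-1/p}ge_i$, and (b) applies.
\end{proof}

We now set up notation for tuples. Fix $n\ge1$. Let $|\cdot|$ be the Euclidean norm on $\F^n$, let $\Sp$ be its unit sphere, and let $\lambda$ be the rotation invariant probability measure on $\Sp$. Write $x\cdot\xi=\sum_jx_j\xi_j$. We identify a continuous function $h$ on $\Sp$ with the measure $h\lambda$, and $\|\cdot\|_\infty$ always denotes the supremum over $\Sp$. The \emph{$p$-cosine transform} of a finite real measure $\nu$ on $\Sp$ is
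$$\C\nu(x)=\int_\Sp|x\cdot\xi|^p\,d\nu(\xi),\qquad x\in\F^n.$$
On $\Sp$ the function $\C\lambda$ is equal to a constant $c_0>0$, and Fubini's theorem gives
\begin{equation}\label{mass}
\int_\Sp\C\nu\,d\lambda=c_0\,\nu(\Sp).
\end{equation}
If a sequence $(\nu_l)$ converges weak$^*$ to $\nu$, then $\|\C\nu_l-\C\nu\|_\infty\to0$, because the kernel is continuous on $\Sp\times\Sp$.

We view a tuple $T=(f_1,\dots,f_n)\in\hL^n$ both as an $\F^n$-valued function and as the operator $x\mapsto x\cdot T=\sum_jx_jf_j$ on $\ell_2^n$. We write $\|T\|$ for the operator norm, so that
\begin{equation}\label{norms}
\|T\|\le\big\||T|\big\|_p\le n\|T\|.
\end{equation}
Put $N_T(x)=\|x\cdot T\|^p$, and call $T$ \emph{Euclidean} if $N_T=1$ on $\Sp$. The Euclidean tuples in $E^n$ are exactly the elements of $\Emb(\ell_2^n,E)$. If $\nu_T$ denotes the image of the measure $|T|^p\widehat\mu$ under the map $T/|T|$, then $N_T=\C\nu_T$. If $T=[T_k]$, then $\lim_\U\|T_k\|=\|T\|$ and $\lim_\U\|N_{T_k}-N_T\|_\infty=0$, by compactness of $\Sp$.

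Given a finitely supported positive measure $\nu=\sum_it_i\delta_{\xi_i}$ on $\Sp$, a \emph{simple tuple of type $\nu$} is a tuple of the form
$$M=\sum_it_i^{1/p}e_i\,\xi_i\in\hE^n,$$
where the $e_i$ are pairwise disjoint unit vectors of $\hE$. It satisfies $N_M=\C\nu$ and $\|M\|^p\le\nu(\Sp)$. Every positive measure on $\Sp$ is a weak$^*$ limit of finitely supported positive measures of the same mass. So Lemma \ref{split}(a) gives the following.

\begin{lem}\label{add}
Let $T\in\hE^n$, let $\nu$ be a finite positive measure on $\Sp$, and let $\eta>0$. Then there is a simple tuple $M$, disjoint from $T$, such that $\|M\|^p\le\nu(\Sp)$ and $\|N_M-\C\nu\|_\infty<\eta$. Moreover, $N_{T+M}=N_T+N_M$. \qed
\end{lem}

This lemma allows us to add mass to $\nu_T$, but not to remove any. It can therefore only correct errors which are small in total variation, while the errors that we meet are merely small in the weak$^*$ sense. Smoothing will bridge this gap.

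Let $\gamma$ be a standard Gaussian vector in $\F^n$, let $\sigma>0$, and let $\phi_\sigma$ be the density of $\sigma\gamma$. Write $d=\dim_\R\F^n$ and let $|\Sp|$ be the area of $\Sp$. The function
$$\kappa_\sigma(\xi,\zeta)=|\Sp|\int_0^\infty t^{p+d-1}\phi_\sigma(t\zeta-\xi)\,dt$$
is continuous and positive on $\Sp\times\Sp$. For a measure $\nu$ on $\Sp$, define the continuous function $K_\sigma\nu(\zeta)=\int\kappa_\sigma(\xi,\zeta)\,d\nu(\xi)$. For $x\in\Sp$ we have
\begin{equation}\label{kernel}
\C K_\sigma\nu(x)=\int_\Sp\Ex\,|x\cdot(\xi+\sigma\gamma)|^p\,d\nu(\xi)=\Ex\,\C\nu(x+\sigma\gamma).
\end{equation}
The first equality is integration in polar coordinates. The second holds because $x\cdot\gamma$ and $\gamma\cdot\xi$ have the same distribution when $x,\xi\in\Sp$. In particular, if $\C\nu=1$ on $\Sp$, then $\C K_\sigma\nu$ is equal on $\Sp$ to the constant
$$a_\sigma=\Ex\,|x+\sigma\gamma|^p\qquad(x\in\Sp).$$
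Note that $a_\sigma\ge1$ and that $a_\sigma\to1$ as $\sigma\to0$.

The next lemma is the main step. It says that $K_\sigma$ can be implemented by a small perturbation inside $\hE$.

\begin{lem}\label{smooth}
There is a constant $c=c(n,p)$ such that for every $T\in\hE^n$ and all $\sigma,\eta>0$ there is $T'\in\hE^n$ with
$$\|T'-T\|\le c\,\sigma\|T\|\quad\text{and}\quad\|N_{T'}-\C K_\sigma\nu_T\|_\infty<\eta.$$
\end{lem}

\begin{proof}
Let $T=(f_1,\dots,f_n)$, which we may assume to be non-zero, and consider the finite measure $\rho=|T|^p\widehat\mu$. Fix $m\ge1$ for the moment. By Lemma \ref{split}(c), for each $j$ there is a partition of $\{f_j\ne0\}$ into sets $A_{j,1},\dots,A_{j,m}$ such that
$$f_j1_{A_{j,i}}\in\hE\quad\text{and}\quad\int_{A_{j,i}}|f_j|^p\,d\widehat\mu=\frac{\|f_j\|^p}m.$$
On the set $\{f_j\neq0\}$, the measure $\rho$ is absolutely continuous with respect to $|f_j|^p\widehat\mu$. Hence $\beta_m:=\max_{j,i}\rho(A_{j,i})$ tends to $0$ as $m\to\infty$.

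Let $(\gamma_{j,i})$ be independent copies of $\gamma$, and define a random element of $\hE^n$ by
$$U_m=\sum_{j=1}^n\sum_{i=1}^mf_j1_{A_{j,i}}\,\gamma_{j,i}.$$
For a fixed point $\omega$, the vector $U_m(\omega)$ is a linear combination of distinct $\gamma_{j,i}$ whose coefficients are the non-zero numbers among the $f_j(\omega)$. So it has the same distribution as $|T(\omega)|\gamma$.

\begin{claim}
For each $x\in\Sp$, the random variable $N_{T+\sigma U_m}(x)$ converges in probability to $\C K_\sigma\nu_T(x)$ as $m\to\infty$.
\end{claim}

\begin{proof}[Proof of Claim]
For $\omega$ with $T(\omega)\ne0$, let
$$Z_\omega=\frac{|x\cdot(T(\omega)+\sigma U_m(\omega))|^p}{|T(\omega)|^p},$$
so that $N_{T+\sigma U_m}(x)=\int Z_\omega\,d\rho(\omega)$. The variable $Z_\omega$ has the distribution of $|x\cdot(\xi+\sigma\gamma)|^p$, where $\xi=T(\omega)/|T(\omega)|$. By \eqref{kernel}, the mean of $N_{T+\sigma U_m}(x)$ is therefore $\C K_\sigma\nu_T(x)$.

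Next, $\Ex Z_\omega^2\le B:=\Ex(1+\sigma|\gamma|)^{2p}$. The variables $Z_\omega$ and $Z_{\omega'}$ are independent unless $\omega$ and $\omega'$ lie in a common set $A_{j,i}$. Consequently
$$\operatorname{Var}N_{T+\sigma U_m}(x)=\iint\operatorname{Cov}(Z_\omega,Z_{\omega'})\,d\rho\,d\rho\le B\sum_{j,i}\rho(A_{j,i})^2\le B\,n\,\beta_m\big\||T|\big\|_p^p,$$
which tends to $0$.
\end{proof}

Finally, $\Ex\big\||U_m|\big\|_p^p=\Ex|\gamma|^p\cdot\big\||T|\big\|_p^p$. Put $c=n(2\,\Ex|\gamma|^p)^{1/p}$. By \eqref{norms} and Markov's inequality, the event $\|U_m\|\le c\|T\|$ has probability at least $1/2$. On this event $N_{T+\sigma U_m}$ is Lipschitz on $\Sp$, with a constant that does not depend on $m$. Apply the Claim to the points of a sufficiently fine finite net in $\Sp$. For large $m$, we find that $T'=T+\sigma U_m$ has both required properties with positive probability.
\end{proof}

We now combine smoothing and correction. The point of the next statement is that $\delta$ does not depend on $\eta$.

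\begin{lem}\label{step}
For every $\varep>0$ there is $\delta>0$ with the following property. If $T\in E^n$ satisfies $\|N_T-1\|_\infty\le\delta$, then for every $\eta>0$ there is $R\in E^n$ with $\|R-T\|\le\varep$ and $\|N_R-1\|_\infty\le\eta$.
\end{lem}

\begin{proof}
Choose $\sigma,\theta>0$ so small that the number $b=a_\sigma+c_0\theta\geq1$ satisfies
\begin{equation}\label{choice}
2c\sigma+(2\theta)^{1/p}+2(1-b^{-1/p})<\varep.
\end{equation}

\begin{claim}
There is $\delta\in(0,1]$ such that, for every positive measure $\nu$ on $\Sp$ with $\|\C\nu-1\|_\infty\le\delta$, there is a continuous function $h:\Sp\to[0,2\theta]$ with $\C(K_\sigma\nu+h)=b$ on $\Sp$.
\end{claim}

\begin{proof}[Proof of Claim]
Suppose not. Then there are positive measures $\nu_l$ with $\|\C\nu_l-1\|_\infty\to0$, none of which admits such a function. Their masses are bounded by \eqref{mass}, so we may assume that they converge weak$^*$ to some $\nu$. Then $\C\nu=1$ on $\Sp$. Since $\kappa_\sigma$ is continuous, $K_\sigma\nu_l\to K_\sigma\nu$ uniformly. So for large $l$ the function
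$$h_l=K_\sigma\nu-K_\sigma\nu_l+\theta$$
takes its values in $[0,2\theta]$. On $\Sp$ we have $\C(K_\sigma\nu_l+h_l)=\C K_\sigma\nu+c_0\theta=b$, a contradiction.
\end{proof}

Take this $\delta$, and let $T$ and $\eta$ be as in the statement. Then $\|T\|\le2$. Let $h$ be given by the Claim for $\nu=\nu_T$. By Lemma \ref{smooth} there is $T'\in\hE^n$ with
$$\|T'-T\|\le2c\sigma\quad\text{and}\quad\|N_{T'}-\C K_\sigma\nu_T\|_\infty<\eta/2.$$
By Lemma \ref{add} there is $M\in\hE^n$, disjoint from $T'$, with $\|M\|^p\le2\theta$ and $\|N_M-\C h\|_\infty<\eta/2$. Put $T''=b^{-1/p}(T'+M)$. Then $\|N_{T''}-1\|_\infty<\eta$, and $\|T''-T\|<\varep$ by \eqref{choice}. Write $T''=[R_k]$ with $R_k\in E^n$. For $\U$-almost every $k$, the tuple $R=R_k$ is as required.
\end{proof}

\begin{thm}[Exact Dvoretzky theorem]\label{dvoretzky}
Assume $(\ast)$. For every $n\ge1$ and $\varep>0$ there is $\delta>0$ such that every $T\in E^n$ with $\|N_T-1\|_\infty\le\delta$ is within distance $\varep$ of a Euclidean tuple in $E^n$. In particular, $E$ contains an isometric copy of $\ell_2^n$ for every $n$.
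\end{thm}

\begin{proof}
For $j\ge0$ let $\delta_j$ be given by Lemma \ref{step} for $2^{-j-1}\varep$. We may assume that $\delta_j\to0$. Put $\delta=\delta_0$ and $T_0=T$. Applying the lemma repeatedly, with $\eta=\delta_{j+1}$ at step $j$, we obtain $T_j\in E^n$ such that
$$\|T_{j+1}-T_j\|\le2^{-j-1}\varep\quad\text{and}\quad\|N_{T_j}-1\|_\infty\le\delta_j.$$
Since $E$ is complete, $(T_j)$ converges. Its limit is Euclidean and lies within distance $\varep$ of $T$.

For the last assertion, Lemma \ref{add} with $\nu=c_0^{-1}\lambda$ gives $M=[M_k]\in\hE^n$ with $\|N_M-1\|_\infty<\delta$. The first assertion applies to $M_k$ for $\U$-almost every $k$.
\end{proof}

\begin{rem}
The conclusion of Theorem \ref{dvoretzky} is clear for infinite-dimensional Hilbert spaces. So by Proposition \ref{reduction} it holds for every separable infinite-dimensional almost transitive subspace of an $L_p$ space. Almost transitivity is essential. If $p$ is not an even integer, the equimeasurability theorem shows that $\ell_p$ contains no isometric copy of $\ell_2^2$.
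\end{rem}

\section{The classification of homogeneous subspaces}

In the next three lemmas we assume that $(\ast)$ holds and that $E$ is approximately $\HH$-homogeneous. We use the notation of Section 3 with $n=2$.

Call a function $\Theta:\F^2\to\F$ \emph{admissible} if it is Lipschitz and $\Theta(t\xi)=t\,\Theta(\xi)$ for all $t\in\F$ and $\xi\in\F^2$. For $T\in\hL^2$, let $\Theta(T)\in\hL$ be the pointwise composition. If $\Lambda$ is the Lipschitz constant of $\Theta$, then by \eqref{norms}
\begin{equation}\label{lip}
\|\Theta(T)-\Theta(T')\|\le2\Lambda\|T-T'\|.
\end{equation}
We have $\Theta([T_k])=[\Theta(T_k)]$. This is because the real and imaginary parts of $\Theta$ are uniform limits on $\Sp$ of lattice expressions in the real coordinates (see \cite[Section 1.d]{LT}). If $T$ and $M$ are disjoint, then $\Theta(T+M)=\Theta(T)+\Theta(M)$. Finally, for a simple tuple $M=\sum_it_i^{1/p}e_i\xi_i$ of type $\nu$ we have
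\begin{equation}\label{simple}
\Theta(M)=\sum_it_i^{1/p}\Theta(\xi_i)\,e_i\in\hE\quad\text{and}\quad\|\Theta(M)\|^p=\int_\Sp|\Theta|^p\,d\nu.
\end{equation}

\begin{lem}\label{euclid}
Let $T\in E^2$ be Euclidean and let $\Theta$ be admissible. Then $\Theta(T)\in E$. Moreover, $\|\Theta(T)\|^p=\int_\Sp|\Theta|^p\,d\nu$ for every positive measure $\nu$ such that $\C\nu=1$ on $\Sp$.
\end{lem}

\begin{proof}
Fix such a measure $\nu$; one example is $c_0^{-1}\lambda$. Let $\varep>0$ and let $\delta$ be given by Theorem \ref{dvoretzky}. Choose a finitely supported positive measure $\nu'$ such that
$$\|\C\nu'-1\|_\infty<\delta\quad\text{and}\quad\Big|\int|\Theta|^p\,d\nu'-\int|\Theta|^p\,d\nu\Big|<\varep,$$
and let $M=[M_k]$ be a simple tuple of type $\nu'$. For $\U$-almost every $k$ there is a Euclidean $R_k\in E^2$ with $\|R_k-M_k\|\le\varep$. By homogeneity there is then $g_k\in\Iso(E)$ with $\|g_kR_k-T\|\le\varep$. Let $g_k$ be the identity for the remaining $k$, and put $g=[g_k]$. Then $\|gM-T\|\le2\varep$.

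By Lemma \ref{split}(b), $gM$ is again a simple tuple of type $\nu'$. So by \eqref{lip} and \eqref{simple}, $\Theta(T)$ is within distance $4\Lambda\varep$ of an element of $\hE$ whose norm is $(\int|\Theta|^p\,d\nu')^{1/p}$. Now let $\varep\to0$, and recall that $\dist(\Theta(T),\hE)=\dist(\Theta(T),E)$.
\end{proof}

\begin{lem}\label{even}
The exponent $p$ is not an even integer.
\end{lem}

\begin{proof}
Suppose that it is. Then each $\C\nu$ is a polynomial of degree at most $p$ in the real coordinates, so $\C$ has finite rank. The real Lipschitz functions $h$ on $\Sp$ such that $h(t\xi)=h(\xi)$ whenever $|t|=1$ form an infinite-dimensional space. Hence there is a non-zero such $h$ with $\C h=0$ and $\|h\|_\infty\le c_0^{-1}$. By \eqref{mass} its integral is $0$, so its positive part $h_+$ is non-zero.

The measures $\nu_0=c_0^{-1}\lambda$ and $\nu_1=(c_0^{-1}+h)\lambda$ are positive, and $\C\nu_0=\C\nu_1=1$ on $\Sp$. Define $\Theta(0)=0$ and $\Theta(\xi)=\xi_1h_+(\xi/|\xi|)$ for $\xi\neq0$. Then $\Theta$ is admissible and
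$$\int|\Theta|^p\,d\nu_1-\int|\Theta|^p\,d\nu_0=\int|\xi_1|^p\,h_+(\xi)^{p+1}\,d\lambda(\xi)>0.$$
Since $E^2$ contains a Euclidean tuple by Theorem \ref{dvoretzky}, this contradicts Lemma \ref{euclid}.
\end{proof}

To pass from Euclidean pairs to arbitrary ones, we complete a given pair to an almost Euclidean one by adding a large disjoint simple tuple.

\begin{lem}\label{calculus}
If $T\in E^2$ and $\Theta$ is admissible, then $\Theta(T)\in E$.
\end{lem}

\begin{proof}
Let $\varep>0$ and choose $\sigma>0$ with $c\sigma\|T\|\le\varep$. The function $u=K_\sigma\nu_T$ is continuous, so there is $b\ge1$ with $u\le b/c_0$. Let $\delta$ be given by Theorem \ref{dvoretzky} for $b^{-1/p}\varep$. By Lemma \ref{smooth} there is $T'\in\hE^2$ with
$$\|T'-T\|\le\varep\quad\text{and}\quad\|N_{T'}-\C u\|_\infty<\delta/2.$$
By Lemma \ref{add} there is a simple tuple $M$, disjoint from $T'$, with $\|N_M-\C(b/c_0-u)\|_\infty<\delta/2$. The tuple $R=b^{-1/p}(T'+M)$ then satisfies $\|N_R-1\|_\infty<\delta$.

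Write $R=[R_k]$ with $R_k\in E^2$. For $\U$-almost every $k$, the tuple $R_k$ is within distance $b^{-1/p}\varep$ of a Euclidean tuple in $E^2$. Lemma \ref{euclid} and \eqref{lip} therefore give $\dist(\Theta(R),\hE)\le2\Lambda b^{-1/p}\varep$. Now
$$b^{1/p}\Theta(R)=\Theta(T')+\Theta(M),$$
and $\Theta(M)\in\hE$ by \eqref{simple}. Hence $\dist(\Theta(T'),\hE)\le2\Lambda\varep$. Using \eqref{lip} once more, we get $\dist(\Theta(T),E)\le4\Lambda\varep$. As $\varep$ was arbitrary, $\Theta(T)\in E$.
\end{proof}

We can now prove the main result.

\begin{thm}[Classification]\label{main}
Let $1\le p<\infty$ and let $E$ be a separable infinite-dimensional Banach space which embeds isometrically into an $L_p$ space. The following are equivalent:
\begin{enumerate}[(1)]
\item $E$ is approximately $\HH$-homogeneous.
\item $E$ is approximately ultrahomogeneous.
\item $E$ is weak Fra\"iss\'e.
\item $E$ is Fra\"iss\'e.
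\item $E$ is isometric to $\ell_2$, or to $L_r[0,1]$ for some $r$ which is not an even integer.
\end{enumerate}
In the second case of (5) we have $r=p$ if $p>2$, and $p\le r<2$ if $p<2$.
\end{thm}

\begin{proof}
The implications $(4)\Rightarrow(3)\Rightarrow(2)\Rightarrow(1)$ are immediate, and $(5)\Rightarrow(4)$ is proved in \cite{FLMT}. So assume (1), and suppose that $E$ is not a Hilbert space. Let $r$ be given by Proposition \ref{reduction}. We may assume that $E\subseteq L_r(\mu)$ satisfies $(\ast)$ with $r$ in place of $p$. By Lemma \ref{even}, $r$ is not an even integer.

Let $\chi:\F\to\F$ be Lipschitz with compact support. Define $\Theta(s,t)=s\,\chi(t/s)$ for $s\ne0$, and $\Theta(0,t)=0$. This function is homogeneous. It is locally Lipschitz where $s\neq0$, and it vanishes near the points of $\Sp$ where $s=0$. So it is admissible. Since $1\in E$, Lemma \ref{calculus} shows that
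$$\chi\circ f=\Theta(1,f)\in E\quad\text{for every }f\in E.$$
Multiplying $t\mapsto\operatorname{Re}t$ and $t\mapsto|t|$ by cut-off functions and using dominated convergence, we see that $E$ is closed under taking real parts and moduli. Thus $E$ is a closed sublattice of $L_r(\mu)$ which contains the constants. Hence $E=L_r(\Sigma_0,\mu)$ for some $\sigma$-algebra $\Sigma_0$, and $E=L_r(\mu)$ because $E$ is in standard position.

If $A$ were an atom of $\mu$, then every element of $\hL$ dominated by $1_A$ would be a scalar multiple of $1_A$. This contradicts Lemma \ref{split}(c). So $\mu$ is non-atomic and $L_r(\mu)$ is separable, which means that $E$ is isometric to $L_r[0,1]$.
\end{proof}

\begin{cor}[Multidimensional Mazur problem in $L_p$]\label{mazur}
Let $E$ be a separable transitive Banach space which embeds isometrically into an $L_p$ space, $1\le p<\infty$. If $E$ is approximately $\{\ell_2^2\}$-homogeneous, then $E$ is isometric to a Hilbert space. In particular, every separable ultrahomogeneous subspace of $L_p$ is a Hilbert space.
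\end{cor}

\begin{proof}
Suppose that $E$ is not a Hilbert space. Finite-dimensional subspaces are strongly embedded, so $E$ is infinite-dimensional by Proposition \ref{reduction}. By Theorem \ref{main} it is isometric to $L_r[0,1]$ for some $r\ne2$. In this space the unit vector $1$ is disjoint from no non-zero vector, while $2^{1/r}1_{[0,1/2]}$ is disjoint from $1_{(1/2,1]}$. By (A) these two unit vectors lie in different orbits, contradicting transitivity.
\end{proof}

\begin{cor}\label{classes}
Let $1\le p<\infty$.
\begin{enumerate}[(a)]
\item If $E$ is a separable infinite-dimensional approximately $\HH$-homogeneous subspace of $L_p$, then $\Iso(E)$ is extremely amenable in the strong operator topology.
\item Let $\K\subseteq\Age(L_p[0,1])$ be a Fra\"iss\'e class in the sense of \cite{FLMT} which contains spaces of arbitrarily large dimension. Then $\K=\Age(L_r[0,1])$, up to isometry, for some $r\ne4,6,8,\dots$.
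\end{enumerate}
\end{cor}

\begin{proof}
Part (a) follows from Theorem \ref{main}, since $\Iso(\ell_2)$ and $\Iso(L_r[0,1])$ are extremely amenable by \cite{GM} and \cite{GP}, respectively. For (b), the Fra\"iss\'e correspondence of \cite{FLMT} gives a separable Fra\"iss\'e space whose age is $\K$. This space embeds isometrically into an ultrapower of $L_p[0,1]$, so Theorem \ref{main} applies by (D).
\end{proof}

By part (b), the list of Fra\"iss\'e classes of subspaces of Lebesgue spaces used in \cite[Section 2]{KL} to construct Fra\"iss\'e Fr\'echet spaces is complete, apart from classes of bounded dimension. The following examples show that the hypotheses of our results cannot be dropped.

\begin{ex}
\begin{enumerate}[(1)]
\item Suppose that $1\le p<q\le2$, or that $q=2\ne p$. The Bochner space $L_p([0,1],L_q[0,1])$ embeds isometrically into $L_p[0,1]$, and it is almost transitive \cite{GJK}. It contains $1$-complemented copies of both $\ell_p$ and $\ell_q$, so it is not isometric to any $L_r$ space. Thus almost transitivity alone does not suffice in Theorem \ref{main}.
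\item If $p$ is not an even integer, then the non-trivial ultrapowers of $L_p[0,1]$ are ultrahomogeneous $L_p$ spaces \cite{FLMT}. Thus separability is needed in Corollary \ref{mazur}.
\end{enumerate}
\end{ex}

\section{Concluding remarks}

Our results do not settle Mazur's original problem, even for subspaces of $L_p$. By Theorem \ref{dvoretzky} and Corollary \ref{mazur}, a counterexample in this class would contain many Euclidean planes, and these would not all be approximately conjugate. The proof of Lemma \ref{euclid} needs to move both vectors of an orthonormal pair, and we do not see how to do this using transitivity alone.

\begin{prob}
Is every separable transitive subspace of $L_p$ isometric to a Hilbert space?
\end{prob}

Nor do we settle the multidimensional problem for general Banach spaces, or for equivalent norms on $L_p$. The isometric embedding into $L_p$ is used in an essential way in Lemma \ref{smooth}, where the $p$th power of the norm is written as a sum of weakly dependent local terms. Without some substitute for this, we cannot exclude an almost transitive space in which no plane is exactly Euclidean. The following would be a natural first step.

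\begin{prob}
Does every infinite-dimensional almost transitive Banach space contain an isometric copy of $\ell_2^2$? Is every sufficiently good almost isometric embedding of $\ell_2^2$ into such a space close to an isometric one?
\end{prob}

Finally, one can ask for a version of Theorem \ref{main} in the setting of \cite{KL}. Theorem \ref{dvoretzky} produces its Euclidean subspaces by a limiting process in a single norm. For a Fr\'echet space one would have to control all of the seminorms at once.

\begin{prob}
Classify the separable approximately ultrahomogeneous Fr\'echet spaces whose local Banach spaces all embed isometrically into $L_p$. Is each of them Fra\"iss\'e?
\end{prob}

\end{document}
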